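\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\hh}{\mathfrak h}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\unc}{unc}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\theo}[2]{\medskip\noindent{\bf #1} {\it #2}\par\medskip}
\newcommand{\demo}[1]{\smallskip\noindent{\it #1:}}
\newcommand{\fin}{\hfill$\square$\par\medskip}

\title{$H^1$ has no complete local unconditional structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}{\bf Résumé}\end{center}
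\begin{quote}\small
La constante d'inconditionnalité locale de $H^1$ à coefficients dans un
espace de Banach $X$ est égale à la constante UMD analytique de $X$. En
particulier, $H^1$ n'a pas de structure locale complètement
inconditionnelle. Pour les polynômes de degré au plus $n$, la meilleure
constante d'inconditionnalité complète d'une base est de l'ordre de $\ln\ln n$.
\end{quote}

\begin{center}{\bf English summary}\end{center}
\begin{quote}\small
The local unconditional constant of $H^1$ with coefficients in a Banach
space $X$ equals the analytic UMD constant of $X$. So does the best
constant of a decomposition of the identity into operators through which
the identity does not factor. These constants are finite exactly when
$H^1$ has a basis which stays unconditional with coefficients in $X$. For
polynomials of degree at most $n$, the best complete unconditional
constant of a basis is of order $\ln\ln n$.
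\end{quote}

Ricard \cite{R} proved that the operator space $H^1$ has no completely
unconditional decomposition of the identity into finite rank operators. We
show here that the obstruction is local, we compute it exactly for every
space of coefficients, and we find its size for bases in finite dimension.

Let $\T=\mathbb R/\Z$, $e_m(t)=e^{2\pi imt}$ and
$\langle f,g\rangle=\int f\bar g$. After multiplication by $e_1$, we may
take $H^1$ to be the closed span of $(e_m)_{m\ge1}$ in $L^1(\T)$. Let
$H^1_n$ be the span of $e_1,\dots,e_n$, and $H^1_\infty=H^1$. If $X\ne0$ is
a complex Banach space and $T:H^1_n\to H^1$, we write $\|T\|_X$ for the
norm of $T\otimes Id_X$ with respect to the norm of $L^1(X)$. It lies
between the norm and the nuclear norm of $T$. For a family of such operators, put
$$\unc_X(P_k)=\sup\Big\{\Big\|\sum a_kP_k\Big\|_X:\ a_k\in\C,\ |a_k|\le1,\
(a_k)\text{ finitely supported}\Big\}.$$
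A {\it decomposition of the identity} is a sequence of bounded operators on
$H^1$ with $\sum P_kf=f$ for all $f$. A basis is {\it $X$-unconditional}
if $\unc_X$ is finite for its coordinate projections. We call an operator $T$ on
$H^1$ {\it small} if there are no bounded $A,B$ with $BTA=Id_{H^1}$. Finite
rank, weakly compact and strictly singular operators are small. The
{\it local unconditional constant} is
$$\lambda(X)=\sup_{n<\infty}\ \inf\ \unc_X(P_k),$$
where the infimum is over the finite families of rank one operators
$P_k:H^1_n\to H^1$ whose sum is the inclusion. For $X=\C$ this is the
constant of Gordon and Lewis \cite{GL}.

An {\it analytic martingale} is a sum $F=\sum_{j=1}^NF_j$ on $\T^N$, where
$F_j$ is the product of $e_1(t_j)$ and an $X$-valued trigonometric
polynomial in $t_1,\dots,t_{j-1}$. The analytic UMD constant $\alpha(X)$
(see \cite{Ga}) is the best constant in
$$\Big\|\sum a_jF_j\Big\|_{L^1(X)}\le\alpha(X)\,\|F\|_{L^1(X)},\qquad |a_j|\le1.$$
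By density, integrable functions may replace the polynomials.

In the scalar case, Stein \cite{St} gave an unconditional decomposition of
$H^1$, Maurey \cite{Ma} proved that there is an unconditional basis, and
explicit ones are found in \cite{W,Me}. Wavelets in the real Hardy space
with UMD coefficients are treated in \cite{Hy}. Blower \cite{Bl}
characterized the larger class of spaces with $\alpha(X)<\infty$ by a
multiplier theorem on $H^1(X)$. The trace class $S^1$ is not in this class
\cite{HP}.

For the operator space structure induced by $L^1$ one has
$\|T\|_{cb}=\|T\|_{S^1}$ \cite{Pi}; another structure, for which wavelets
are completely unconditional, is studied in \cite{HY}. Ricard's theorem
says that $\unc_{S^1_d}(P_k)\ge c\ln d$ for every finite rank decomposition,
and this order is optimal by \cite{N,Pe}. His proof tests one fixed
decomposition on frequencies tending to infinity. It does not apply to
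$\lambda$, where the family changes with $n$, or to bases of $H^1_n$. The
distinction matters: $L^1$ has no unconditional finite rank decomposition,
although its local constant is $1$ for every $X$.

\theo{Theorem 1}{For every complex Banach space $X\ne0$, the following
elements of $[1,\infty]$ are equal:
\begin{itemize}
\item[(a)] $\alpha(X)$;
\item[(b)] $\lambda(X)$;
\item[(c)] the infimum of $\unc_X$ over the decompositions of the identity into
small operators;
\item[(d)] the infimum of $\unc_X$ over the decompositions of the identity into
rank one operators.
\end{itemize}
They are finite if and only if $H^1$ has an $X$-unconditional basis.}

\theo{Theorem 2}{For $n\ge2$ and $d\ge1$, the least value of
$\unc_{S^1_d}$ over the bases of $H^1_n$ is equivalent, with numerical
constants, to
$$\ln\big(1+\min(d,\ln n)\big).$$
One basis attains this order for all $d$. Hence the complete unconditional
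basis constant of $H^1_n$ is of order $\ln\ln n$.}

The idea for the lower bounds is to find many dyadic frequency bands which
are carried by nearly disjoint sets of indices $k$. A martingale transform
can then be transferred to $H^1$. For finite rank decompositions this is in
substance the argument of \cite{R}, and we do not claim that case as new.
The main new point is Lemma 3, where such bands are obtained from scalar
unconditionality alone. Below, $c$ is a positive constant which may change
from line to line.

\medskip

We first need a wavelet description of $H^1(X)$. A dyadic arc $I$ has
level $l(I)\ge0$, length $|I|=2^{-l(I)}$ and centre $t_I$. For a real
$\phi\in C_c^\infty(0,\infty)$, let
$$\phi_I(t)=|I|\sum_{m\ge1}\phi(|I|m)\,e_m(t-t_I),\qquad
\cS_\phi a=\sum_Ia_I\phi_I,\qquad
(\cA_\phi f)_I=|I|^{-1}\langle f,\phi_I\rangle.$$
For a finite sequence $(f_l)$ in $L^1(X)$, put
$[f_l]=\E\|\sum_l\eps_lf_l\|_{L^1(X)}$, with independent random signs. By
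the contraction principle at each point, multiplying the $f_l$ by scalar
functions of modulus at most $1$ at most doubles this quantity. For a
finitely supported family $a=(a_I)$ in $X$, put
$a_l=\sum_{l(I)=l}a_I1_I$ and $\|a\|_{\hh(X)}=[a_l]$. The scalar case of
the next lemma is classical \cite{FJ}.

\theo{Lemma 1}{If $\alpha(X)<\infty$, then $\cA_\phi:H^1(X)\to\hh(X)$ and
$\cS_\phi:\hh(X)\to H^1(X)$ are bounded.}

\demo{Proof} Here $c$ may depend on $X$ and $\phi$. We use Blower's theorem
(\cite{Bl}, see also \cite{BL}): if $\alpha(X)<\infty$ and
$M\in C^2(0,\infty)$, the multiplier $e_m\mapsto M(m)e_m$ has norm at most
$c\max_{0\le j\le2}\sup_\xi|\xi^jM^{(j)}(\xi)|$ on $H^1(X)$.

Fix a compact interval $\Sigma\subset(0,\infty)$, and
$\chi\in C_c^\infty(0,\infty)$ equal to $1$ on $\Sigma$. Suppose that each
$f_l$ has spectrum in $2^lR\Sigma$, where $R\ge1$. Split the indices $l$
into a fixed number of residue classes, in each of which the functions
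$\chi_l(\xi)=\chi(\xi/2^lR)$ have disjoint supports. In each class apply
the multipliers $\sum\eps_l\chi_l(\xi)$ and
$\sum\chi_l(\xi)\,2^{-l}\xi\, e^{2\pi i\theta2^{-l}\xi}$. We obtain
\begin{equation}\label{LP}
\Big\|\sum f_l\Big\|_1\le c\,[f_l],\qquad
[2^{-l}f_l'(\cdot+2^{-l}\theta)]\le cR(1+R|\theta|)^2[f_l].
\end{equation}
Let $\theta_l$ be measurable functions with $|\theta_l|\le\rho$, where
$\rho\ge1$. The difference $f_l(t+2^{-l}\theta_l(t))-f_l(t)$ is the
integral over $|\theta|\le\rho$ of $2^{-l}f_l'(t+2^{-l}\theta)$ times a
function with values in $\{0,\pm1\}$. Hence
\begin{equation}\label{samp}
[f_l(t+2^{-l}\theta_l(t))]\le c(R\rho)^3[f_l].
\end{equation}

Put $x_l(t)=2^l(t-t_I)\in[-\frac12,\frac12]$ for $t\in I$, $l(I)=l$. If $f$
is a polynomial and $f_l=\sum_m\phi(2^{-l}m)\hat f(m)e_m$, then
$[f_l]\le c\|f\|_1$ by Blower's theorem, and
$(\cA_\phi f)_l(t)=f_l(t-2^{-l}x_l(t))$. So $\cA_\phi$ is bounded by
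\eqref{samp}.

Now let $a$ be finitely supported. For $q\in\Z$ put
$\Theta(q)=[a_l(\cdot+q2^{-l})]$, and let
$\Theta^*=\sup_q(1+|q|)^{-3}\Theta(q)$, which is finite. If
$\hat\psi\in C_c^\infty(0,\infty)$, Poisson summation gives
\begin{equation}\label{pois}
\sum_{l(I)=l}a_I(\hat\psi)_I(t)=\sum_{q\in\Z}a_l(t+q2^{-l})\,\psi(x_l(t)-q).
\end{equation}
With $\hat\psi=\phi$, this and \eqref{LP} give
$\|\cS_\phi a\|_1\le c\,\Theta^*$. It remains to show that
$\Theta^*\le c\,\Theta(0)$.

Choose $\hat\psi$ supported in $[1,3]$ with $\sum_j\hat\psi(\xi+j)=1$, so
that $\psi(0)=1$ and $\psi$ vanishes at the other integers. For an integer
$R\ge1$, let $f_l$ be the function \eqref{pois} built from $\psi(R\,\cdot)$.
Its spectrum lies in $2^lR[1,3]$, and the decay of $\psi$ gives
$[f_l]\le c\,\Theta(0)+cR^{-5}\Theta^*$. Moreover $f_l(t_I)=a_I$, so
$a_l(t+q2^{-l})=f_l(t+2^{-l}(q-x_l(t)))$. By \eqref{samp},
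$$\Theta^*\le cR^3\,\Theta(0)+cR^{-2}\,\Theta^*,$$
with $c$ independent of $R$. Take $R$ large. \fin

For $X=\C$ we use the equivalent norm
$\|a\|_\hh=\int(\sum|a_I|^21_I)^{1/2}$. The completion $\hh$ is the dyadic
Hardy space, and it is isomorphic to $H^1$ \cite{Ma}. By Fefferman's theorem
(see \cite{Mu}), its dual for the pairing $\sum|I|a_Ib_I$ is given, up to
equivalence, by the norm
$$\|b\|_*=\sup_J\Big(|J|^{-1}\sum_{I\subset J}|I||b_I|^2\Big)^{1/2}.$$

From now on $\phi$ is fixed, supported in $(1,2)$, with $\int\phi^2=1$. We
measure the part of the $l$-th band carried by an operator $T$ by
$$\tau_l(T)=\sum_{l(I)=l}\langle T\phi_I,\phi_I\rangle
=2^{-l}\sum_m\phi(2^{-l}m)^2\langle Te_m,e_m\rangle.$$
The two expressions agree because the frequencies involved differ by less
than $2^l$. We have $|\tau_l(T)|\le c\|T\|$ and $\tau_l(Id)=1+O(2^{-l})$.

A family of operators $P_k:H^1_n\to H^1$, $n\le\infty$, is
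{\it $(N,G,\eps)$-separated} if there are levels $0=l_0<l_1<\dots<l_N$, with
$l_j-l_{j-1}\ge G$ and $2^{l_N+2}\le n$, and disjoint finite sets
$K_1,\dots,K_N$ such that
$$\sum_{k\notin K_j}|\tau_{l_j}(P_k)|\le\eps\qquad(1\le j\le N).$$
The next lemma is an averaged form of the transference used in \cite{Bo,N,R}.

\theo{Lemma 2}{Let $(P_k)$ be $(N,G,\eps)$-separated, with $\sum P_kf=f$ on
$H^1_n$ and $\unc_X(P_k)\le C$. Let $F=\sum_{j\le N}F_j$ be an analytic
martingale with spectrum in $\{\nu\in\Z^N:\sum|\nu_j|\le R\}$, $R\ge1$. If
$R2^{-G}$ is less than a numerical constant, then for $|a_j|\le1$
$$\Big\|\sum a_jF_j\Big\|_1\le C\|F\|_1+c\,(\eps+CR2^{-G})\sum_\nu\|\hat F(\nu)\|.$$}

\demo{Proof} Let $T=\sum_ja_j\sum_{k\in K_j}P_k$. Then
$|\tau_{l_j}(T)-a_j\tau_{l_j}(Id)|\le2\eps$. Averaging the conjugates of $T$
by rotations shows that the multiplier $M(m)=\langle Te_m,e_m\rangle$
satisfies $\|M\|_X\le C$ on $H^1_n$.

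Choose independent random integers $m_j$, with laws proportional to
$\phi(2^{-l_j}\,\cdot)^2$, and put $\mathbf m=(m_j)$. If $\nu$ is in the
spectrum of $F_j$, then $\nu\cdot\mathbf m=m_j+r$, where $r$ is independent
of $m_j$ and $|r|\le R2^{l_j-G+1}$. In particular
$1\le\nu\cdot\mathbf m\le n$. A translation by $r$ changes the law of $m_j$
by at most $cR2^{-G}$ in total variation. As $C\ge1$, it follows that
$$|\E M(\nu\cdot\mathbf m)-a_j|\le c\,(\eps+CR2^{-G}).$$
Apply $M$ to $t\mapsto F(s+t\mathbf m)$ and integrate over $s\in\T^N$:
$$\Big\|\sum_\nu M(\nu\cdot\mathbf m)\hat F(\nu)e^{2\pi i\nu\cdot s}\Big\|_1\le C\|F\|_1.$$
Taking the expectation in $\mathbf m$ gives the result. \fin

\theo{Lemma 3}{Given $C,N,G$ and $\eps>0$, there is $n$ such that every
finite family of rank one operators $P_k:H^1_n\to H^1$ with
$\unc_\C(P_k)\le C$ is $(N,G,\eps)$-separated.}

\demo{Proof} We shall choose a large integer $Q$, then a much larger
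integer $s$. Put $L=G(2Q)^s$ and $n=2^{L+1}$. All arcs below have level
less than $L$. Write $P_kf=x_k(f)y_k$, and put
$$u_k(I)=|x_k(\phi_I)|,\qquad v_k(I)=|\langle y_k,\phi_I\rangle|.$$
For scalar families $a,b$, let $f=\sum\eps_Ia_I\phi_I$ and
$g=\sum\eps_I'b_I\phi_I$. By the hypothesis, Lemma 1 and duality,
$\sum_k|x_k(f)||\langle y_k,g\rangle|\le cC\|a\|_\hh\|b\|_*$. Averaging over
independent signs and using Khintchine's inequality, we get
\begin{equation}\label{basic}
\sum_k\|au_k\|_{\ell_2}\|bv_k\|_{\ell_2}\le C_1\|a\|_\hh\|b\|_*,\qquad C_1=cC.
\end{equation}

Call {\it windows} the intervals of integers obtained by cutting $[0,L)$
into $(2Q)^r$ equal parts, $0\le r<s$. Cut each window $W$ into $2Q$
consecutive intervals $W_1',W_1,\dots,W_Q',W_Q$ of equal length
$\ell_W\ge G$. For an arc $J$ of level $\min W$, let
$\cB_W(J,i)=\{I\subset J:l(I)\in W_i\}$ and
$$u_k(J,i)=\ell_W^{-1/2}\|u_k1_{\cB_W(J,i)}\|_{\ell_2},\qquad
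v_k(J,i)=\ell_W^{-1/2}\|v_k1_{\cB_W(J,i)}\|_{\ell_2}.$$
Apply \eqref{basic} with $a=\ell_W^{-1/2}1_{\cB_W(J,i)}$ and
$b=\ell_W^{-1/2}1_{\cB_W(J,j)}$, for which $\|a\|_\hh=|J|$ and $\|b\|_*\le1$.
Summing over $J$ gives
\begin{equation}\label{t1}
\sigma_{ij}(W):=\sum_{k,J}u_k(J,i)\,v_k(J,j)\le C_1.
\end{equation}
Next replace $a$ by its sum over $i$, and $b$ by its sum over all $J$ and
$j$. The norms become $\sqrt Q|J|$ and at most $\sqrt Q$. Hence
\begin{equation}\label{t2}
\sum_{k,J}\max_iu_k(J,i)\,V_k\le C_1Q,\qquad\text{where }
V_k^2=\sum_{J,j}v_k(J,j)^2.
\end{equation}

\smallskip
We choose the window. Fix $j<i$. For $p\in[0,L)$, let $\cW_p$ be the set of
windows $W$ with $p\in W_i'$. It is a chain of at most $s$ windows, and
the members smaller than $W$ lie in $W_i'$. So, as $W$ ranges over $\cW_p$,
the intervals $W_i$ are disjoint and lie above $p$, while the intervals
$[\min W,\max W_j]$ are disjoint and lie below $p$. Let $E$ be an arc of
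level $p$, let $J_W$ be its ancestor of level $\min W$, and put
$$a=\sum_{W\in\cW_p}\ell_W^{-1/2}1_{\{I\subset E:\ l(I)\in W_i\}},\qquad
b=\sum_{W\in\cW_p}\ell_W^{-1/2}1_{\cB_W(J_W,j)}.$$
Clearly $\|a\|_\hh\le\sqrt s\,|E|$. We claim that $\|b\|_*^2\le2$. Indeed,
let $D$ be a dyadic arc. A window $W$ contributes at most $|J_W\cap D|$ to
$\sum_{I\subset D}|I||b_I|^2$, and nothing if $\max W_j<l(D)$. At most one
window has $\min W\le l(D)\le\max W_j$. Those with $\min W>l(D)$ contribute
at most $\sum2^{-\min W}\le|D|$ together. This proves the claim.

By \eqref{basic} and the Cauchy--Schwarz inequality in $W$,
$$\sum_k\sum_{W\in\cW_p}\ell_W^{-1/2}
\|u_k1_{\{I\subset E:\ l(I)\in W_i\}}\|_{\ell_2}\,v_k(J_W,j)\le C_1\sqrt{2s}\,|E|.$$
Sum over $E$, and use the triangle inequality in $\ell_2$ for the arcs $E$
with a given ancestor. This gives
$\sum_{W\in\cW_p}\sigma_{ij}(W)\le C_1\sqrt{2s}$. Each window belongs to
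$\cW_p$ for $|W|/2Q$ values of $p$, so
$$\sum_W\frac{|W|}{sL}\,\sigma_{ij}(W)\le2QC_1\sqrt{2/s}\qquad(j<i).$$
The weights $|W|/sL$ have sum $1$. Thus some window satisfies
$\sum_{j<i}\sigma_{ij}(W)\le Q^3C_1\sqrt{2/s}$. We fix this window. By
\eqref{t1}, if $s$ is large enough in terms of $Q$ and $C_1$,
\begin{equation}\label{t3}
\sum_{j<i}\big(\sigma_{ij}(W)\sigma_{ji}(W)\big)^{1/2}\le1.
\end{equation}

\smallskip
We show that each $k$ matters for few indices $i$. Put
$w_k(J,i)=u_k(J,i)v_k(J,i)$ and $w_k(i)=\sum_Jw_k(J,i)$. By
Cauchy--Schwarz and \eqref{t1},
\begin{equation}\label{maj}
\frac1{\ell_W}\sum_{l\in W_i}|\tau_l(P_k)|\le w_k(i),\qquad\sum_kw_k(i)\le C_1.
\end{equation}
Let $i(k,J)$ be an index which maximizes $w_k(J,i)$. By Cauchy--Schwarz and
\eqref{t3},
$$\sum_{k,J}\ \sum_{i\ne i(k,J)}w_k(J,i)\le
\sum_{j<i}\sum_{k,J}\big(w_k(J,i)w_k(J,j)\big)^{1/2}\le1.$$
Say that $J$ is {\it large} for $k$ if $v_k(J,i(k,J))>Q^{-1/3}V_k$. At most
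$Q^{2/3}$ arcs are large for a given $k$. By \eqref{t2}, the sum of
$w_k(J,i(k,J))$ over the other pairs $(k,J)$ is at most $C_1Q^{2/3}$. So the
sets $A_k=\{i(k,J):J\text{ large for }k\}$ satisfy
$$|A_k|\le Q^{2/3},\qquad\sum_k\sum_{i\notin A_k}w_k(i)\le1+C_1Q^{2/3}.$$

\smallskip
We choose the levels. Let $Z$ be a uniform random subset of
$\{1,\dots,Q\}$ with $N$ elements. The sets
$K_i=\{k:A_k\cap Z=\{i\}\}$, $i\in Z$, are disjoint. If $i\in Z$ and
$k\notin K_i$, then either $i\notin A_k$, or $Z$ contains another element of
$A_k$. Therefore
$$\E\sum_{i\in Z}\sum_{k\notin K_i}w_k(i)\le
\frac NQ\big(1+C_1Q^{2/3}\big)+\frac{N^2}{Q^2}\,Q^{2/3}\,C_1Q.$$
We choose $Q\ge N$ so that this is at most $\eps$, and fix a set $Z$ for which
the sum is at most $\eps$. By \eqref{maj}, each $W_i$, $i\in Z$, contains a
level $l$ with $\sum_{k\notin K_i}|\tau_l(P_k)|\le\eps$. The intervals
$W_i'$ provide the gaps of length $G$. \fin

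For small operators we use the Gamlen--Gaudet construction with a random
choice of signs, as in the factorization results of \cite{Mu,LLM}.

\theo{Lemma 4}{If $T$ is small, then $\tau_l(T)\to0$.}

\demo{Proof} Let $T'=\cA_\phi T\cS_\phi$, acting on $\hh$, and let
$(\delta_I)$ be the unit vector basis. The functions
$D_l=\sum_{l(I)=l}(T'\delta_I)_I1_I$ are uniformly bounded, and
$\int D_l=\tau_l(T)$. If the conclusion fails, a subsequence converges
weak$^*$ in $L^\infty$ to some $D$ with $|\int D|>\eta>0$.

Enumerate the dyadic arcs $J$ level by level. We construct finite unions of
dyadic arcs $E_J$, with $|E_J|=|J|$ and $|\int_{E_J}D|>\eta|J|$, starting
from $E_\T=\T$. Given $E_J$, take $l_J$ in the subsequence, larger than
the levels already chosen, and let $\cB_J$ be the set of arcs of level
$l_J$ in $E_J$. To the two halves of $J$ we attach the union of the left
halves and the union of the right halves of these arcs. Their indicators tend
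weakly to $\frac121_{E_J}$ as $l_J\to\infty$, so they have the required
property if $l_J$ is large. Given signs $\theta_I$, put
$$U\delta_J=\sum_{I\in\cB_J}\theta_I\delta_I,\qquad
(Va)_J=|J|^{-1}\sum_{I\in\cB_J}\theta_I|I|a_I.$$
The mean of $(VT'U\delta_J)_J$ over the signs is
$|J|^{-1}\int_{E_J}D_{l_J}$. For large $l_J$ we can therefore choose the
signs so that this entry has modulus greater than $\eta$. Whatever the signs,
$U\delta_J\to0$ weakly and $(Va)_J\to0$ for each $a\in\hh$, as
$l_J\to\infty$. So the matrix entries of $VT'U$ which link $J$ to the
earlier arcs can be made as small as we wish. We arrange that the
off-diagonal part has nuclear norm less than $\eta$.

The map $U$ is an isometry of $\hh$, since $(1_{E_J})$ and $(1_J)$ have the
same joint law. The map $V$ is its transpose, so it is bounded provided that
$\|Ub\|_*\le\|b\|_*$. To check this, fix a dyadic arc $I_0$. Let $J_0$ be
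maximal among the $J$ with $l_J\ge l(I_0)$ and $E_J\cap I_0\ne\emptyset$.
Then $E_{J_0}$ is a union of arcs of level at most $l(I_0)$. It thus contains
$I_0$, and $J_0$ is unique. For $J\subset J_0$ we have
$|E_J\cap I_0|=|I_0||J|/|J_0|$, whence
$$|I_0|^{-1}\sum_{I\subset I_0}|I||(Ub)_I|^2=|J_0|^{-1}\sum_{J\subset J_0}|J||b_J|^2.$$
Thus $U$ and $V$ are bounded and $VT'U$ is invertible. Since $\hh$ is
isomorphic to $H^1$, the operator $T$ is not small. \fin

\demo{Proof of Theorem 1} Suppose that $\lambda(X)<C$. By Lemma 3, Lemma 2 applies
to any analytic martingale, with $G$ arbitrarily large and $\eps$
arbitrarily small. Hence $\alpha(X)\le C$, and (a) $\le$ (b).

Let $(P_k)$ be a decomposition into small operators with
$\unc_X(P_k)\le C$. Then $\sum_k|\tau_l(P_k)|\le cC$ for each $l$, and
$\tau_l(P_k)\to0$ for each $k$ by Lemma 4. Given finite sets
$K_1,\dots,K_{j-1}$, choose $l_j$ so large that they contribute at most
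$\eps/2$ to this sum. Then choose a finite set $K_j$, disjoint from them, which
carries all but $\eps/2$ of the rest. The family is therefore separated for
all parameters, and Lemma 2 gives (a) $\le$ (c).

Clearly (c) $\le$ (d). Also (b) $\le$ (d): on $H^1_n$, a long partial sum of a
rank one decomposition differs from the inclusion by a finite sum of rank
one operators whose norms have arbitrarily small sum.

\smallskip
We prove (d) $\le$ (a). Functions on $\T$ are identified with their
harmonic extensions to the disc, and $f'$ is now the complex derivative.
Let $B$ be a complex Brownian motion from $0$ with $\E|B_t|^2=t$. Let
$\zeta$ be its exit time from the disc and $\gamma$ its expected occupation
measure up to $\zeta$, which is a probability. For $|z|<1$ define a rank one
operator by $R_zf=f'(z)\sum_{m\ge1}m\bar z^{m-1}e_m$. The map
$z\mapsto R_z$ is continuous for the nuclear norm. If $\mu$ is a Borel
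function with compact support in the disc and $|\mu|\le1$, put
$T_\mu=\int\mu(z)R_z\,d\gamma(z)$. For an $X$-valued polynomial $f$,
\begin{equation}\label{ito}
f(B_\zeta)=\int_0^\zeta f'(B_t)\,dB_t,\qquad
(T_\mu f)(B_\zeta)=\E\Big(\int_0^\zeta\mu(B_t)f'(B_t)\,dB_t\ \Big|\ B_\zeta\Big).
\end{equation}
The second identity follows from Itô's isometry, by testing against
$B_\zeta^m$, $m\in\Z$.

We claim that $\|T_\mu\|_X\le\alpha(X)$. The reduction to discrete time is
standard. The function $f$ takes values in a finite dimensional space. So we
may approximate $f'(B_t)1_{t<\zeta}$ and $\mu(B_t)1_{t<\zeta}$ in $L^2$ by
step processes whose values are functions of the preceding increments of
$B$, the second one taking finitely many values $a_1,\dots,a_r$ of modulus
at most $1$. Conditionally on the moduli of the increments, we have an
analytic martingale in their arguments $t_j$, transformed by predictable
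multipliers $\mu_j$. Replace $t_j$ by $r$ new variables, and use the $i$-th
one on the set $\{\mu_j=a_i\}$. The joint law of the martingale and its
transform is unchanged, and the multipliers become constants. Together with
\eqref{ito}, this proves the claim.

Partition the disc into relatively compact Borel sets $\Omega_k$, with
points $z_k$, such that $R_z-R_{z_k}$ has nuclear norm at most $\eps$ on
$\Omega_k$. By \eqref{ito} and the claim, $(T_{1_{\Omega_k}})$ is a
decomposition of the identity with $\unc_X\le\alpha(X)$. Put
$P_k=\gamma(\Omega_k)R_{z_k}$. The nuclear norms of the differences
$T_{1_{\Omega_k}}-P_k$ have sum at most $\eps$. Write the sum of these
differences as a series of rank one operators whose norms have sum at most
$2\eps$, and insert its terms among the $P_k$. We get a rank one
decomposition with $\unc_X\le\alpha(X)+3\eps$.

\smallskip
It remains to find an $X$-unconditional basis when $\alpha(X)<\infty$; the
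converse follows from (d). Let $\omega\ge0$ be smooth, supported in
$[\frac13,\frac43]$, with
\begin{equation}\label{mey}
\omega(\xi)^2+\omega(1-\xi)^2=1,\qquad\omega(2\xi)=\omega(1-\xi)
\qquad(\tfrac13\le\xi\le\tfrac23).
\end{equation}
The periodic Meyer wavelets $|I|^{-1/2}(\omega_I+\overline{\omega_I})$ form
an orthonormal basis of the functions of mean zero in $L^2(\T)$ \cite{Me}.
The reflection $t\mapsto-t$ exchanges the wavelets of $I$ and $-I$. Take the
resulting basis of the even functions, and keep the positive frequencies.
We find that $g_\T=e_1$ and
$$g_I=|I|^{-1/2}(\omega_I+\omega_{-I})
=2|I|^{1/2}\sum_{m\ge1}\omega(|I|m)\cos(2\pi mt_I)\,e_m,\qquad I\subset[0,\tfrac12),$$
form an orthonormal basis of $H^1\cap L^2$. For $|a_I|\le1$,
$$\sum_{I\subset[0,1/2)}a_I\langle f,g_I\rangle g_I=
\sum_{I\subset[0,1/2)}a_I\big((\cA_\omega f)_I+(\cA_\omega f)_{-I}\big)(\omega_I+\omega_{-I}).$$
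The reflection and the multiplication by $(a_I)$ have norm at most $2$ on
$\hh(X)$. By Lemma 1, $(g_I)$ is an $X$-unconditional basis of $H^1$. \fin

The upper bound in Theorem 2 comes from an estimate valid for all
operators. Its dependence on $d$ follows from \cite{N,Pe}. We obtain both
parameters at once by stopping times of the kind used for Lépingle's
inequality.

Let $\kappa$ be the Fejér mean $\kappa e_m=(1-\frac m{n+1})_+e_m$, and let
$f^\vee(t)=e_{n+1}(t)f(-t)$. This flip is an isometry of $H^1_n\otimes X$, and
\begin{equation}\label{flip}
f=\kappa f+(\kappa f^\vee)^\vee\qquad(f\in H^1_n).
\end{equation}

\theo{Lemma 5}{If $n\ge2$ and $T:H^1_n\to H^1$, then
$\|T\|_{S^1_d}\le c\ln(1+\min(d,\ln n))\,\|T\|$.}

\demo{Proof} By \eqref{flip}, we may assume that $T$ is defined on $H^1$,
has norm $1$, and vanishes on $e_m$ for $m>n$. Let $\Phi$ be in the unit
ball of $L^\infty(M_d)$. There is $b\in H^1_n\otimes M_d$ such that
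$\int\tr((Tf)\Phi)=\int\tr(fb^*)$ for all $f\in H^1(S^1_d)$. We must bound
this functional.

For matrices, $\|\cdot\|_2$ is the Hilbert--Schmidt norm. By Gaussian
averaging, $\|T\|_{S^2_d}=1$. So for every matrix $\eta$, the functional
$\xi\mapsto\int\tr(\xi\eta b^*)$ has norm at most $\|\eta\|_2$ on
$H^1(S^2_d)$. By the Hahn--Banach theorem, $b\eta^*$ is the positive
frequency part of an $S^2_d$-valued function bounded by $\|\eta\|_2$. Apply
Itô's formula to this function and put $b_t=b'(B_t)^*$. For every stopping
time $\rho\le\zeta$,
\begin{equation}\label{car}
\E\Big(\int_\rho^\zeta\|\eta\,b_t\|_2^2\,dt\ \Big|\ \mathcal F_\rho\Big)\le\|\eta\|_2^2.
\end{equation}
This is an inequality between quadratic forms in $\eta$, so $\eta$ may be
$\mathcal F_\rho$-measurable. In the same way it holds for $b_t\eta$.

For the operator norm we have
\begin{equation}\label{carK}
\E\Big(\int_\rho^\zeta\|b_t\|^2\,dt\ \Big|\ \mathcal F_\rho\Big)\le K:=c\min(d,\ln n).
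\end{equation}
The bound $d$ is \eqref{car} with $\eta=Id$. For the other one, taking
$\eta$ of rank one above gives $\|\hat b(m)\|\le1$ and
$\|b'(z)\|\le c/(1-|z|)$. In particular $\|b'(z)\|\le n^2$, and so
$$\|b'(z)\|^2\le c\,(1+n^{-2}-|z|^2)^{-2}\le-c\,\partial\bar\partial\ln(1+n^{-2}-|z|^2).$$
The logarithm has oscillation $\ln(1+n^2)$ on the disc, and Itô's formula
gives \eqref{carK}.

Let $f$ have norm $1$ in $H^1(S^1_d)$. By Sarason's factorization \cite{Sa},
$f=gh$, with $g,h$ analytic and of norm $1$ in $L^2(S^2_d)$. Then
$$\int\tr(fb^*)=\E\int_0^\zeta\tr\big((g'h+gh')(B_t)\,b_t\big)\,dt,
\qquad\E\int_0^\zeta\|g'(B_t)\|_2^2\,dt\le1.$$
Put $h_t=h(B_t)$. By Cauchy--Schwarz and the symmetry of the two terms, it
suffices to prove that
\begin{equation}\label{emb}
\Big(\E\int_0^\zeta\|h_tb_t\|_2^2\,dt\Big)^{1/2}\le c\ln(2+K).
\end{equation}

Let $m_t=1+\sup_{s\le t}\|h_s\|_2$. By Doob's inequality $\E m_\zeta^2\le9$.
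For $j\ge0$, let $h^j$ be the step process which starts at $h_0$ and is
reset to $h_t$ whenever its distance to $h_t$ reaches $2^{1-j}m_t$. Then
$h^0\equiv h_0$. The jumps of $h^j$ are increments of the martingale $h_t$
between successive stopping times, so the sum of their squared norms has
expectation at most $1$.

The difference $h^j-h^{j-1}$ starts at $0$ and changes only at times $\rho$
when one of the two processes jumps. Its new value has norm at most
$3\cdot2^{1-j}m_\rho$, hence at most three times the norm of that jump.
Applying \eqref{car} at each of these times, we get
$$\E\int_0^\zeta\|(h^j_t-h_t^{j-1})b_t\|_2^2\,dt\le18.$$
Applying \eqref{carK} at the time when $m_t^2$ first exceeds $s$, and
integrating in $s$, we get $\E\int_0^\zeta m_t^2\|b_t\|^2dt\le9K$. Since
$\|h_t-h^j_t\|_2\le2^{1-j}m_t$, the left side of \eqref{emb} is at most
$1+\sqrt{18}\,j+6\cdot2^{-j}\sqrt K$ for every $j$. Take $2^j$ of order
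$2+K$. \fin

\demo{Proof of Theorem 2} For the upper bound, by Lemma 5, we only need
bases of $H^1_n$ with $\unc_\C\le c$. We complete the wavelets at both ends of
the spectrum by a local sine basis, as in \cite{CM}. Assume $n\ge7$. Choose
$p=2^l$ with $4p\le n+1<8p$, and put $M=n+1-2p$. Let $\beta$ be the smooth
function, symmetric about $\frac{n+1}2$, which equals $\omega(\xi/2p)$ for
$\xi\le\frac{4p}3$ and $1$ on $[\frac{4p}3,\frac{n+1}2]$. Put
$$s_k=\sqrt{2/M}\,\sum_m\beta(m)\sin\frac{\pi k(m-p)}M\,e_m,\qquad1\le k<M.$$
The sines are odd about $p$ and about $p+M$, and
$\beta(p+x)^2+\beta(p-x)^2=1$ for $|x|\le p/3$. So the $s_k$ are
orthonormal. If $l(I)=l$, then $\omega(m/p)\beta(m)\cos(2\pi mt_I)$ is even
about $m=p$ by \eqref{mey}, so $s_k\perp g_I$. If $l(I)<l$, the spectra of
$s_k$ and $g_I$ are disjoint. Moreover $s_k^\vee=\pm s_k$, and $g_I$,
$g_J^\vee$ have disjoint spectra when $l(I),l(J)\le l$.

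Thus the $g_I$ and $g_I^\vee$ with $l(I)\le l$, together with the $s_k$, are
$2p+M-1=n$ orthonormal vectors of $H^1_n$. The first two families have
$\unc_\C\le c$, by the proof of Theorem 1. For the third, Poisson summation gives
$$|s_k(t)|\le c\sqrt n\,\sum_\pm\big(1+n\operatorname{dist}(t\pm k/2M,\Z)\big)^{-2}.$$
Hence $\sup_t\sum_k|s_k(t)|\,\|s_k\|_1\le c$, which bounds its $\unc_\C$.

\smallskip
For the lower bound, let $(y_k)$ be a basis of $H^1_n$ with $\|y_k\|_1=1$.
Let $P_kf=x_k(f)y_k$ be its projections, $C=\unc_{S^1_d}(P_k)$ and
$L=\lfloor\log_2n\rfloor-2$. As $C\ge1$, we may assume that $L$ is large and
that $C\le\ln L$.

We start with an argument of Lindenstrauss and Pełczyński \cite{LiP}. Since
$L^1$ has cotype $2$, the map $\Gamma f=(x_k(f))_k$ has norm at most $cC$
from $H^1_n$ to $\ell_2$. Let $W_l$ now denote the de la Vallée Poussin
kernels of Stein's unconditional decomposition. Cotype $2$ also gives
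$\sum_{l\le L+3}\|W_l*f\|_1\le c\sqrt L\|f\|_1$. The kernels
$\widetilde W_l=W_{l-1}+W_l+W_{l+1}$ have positive spectrum and bounded
$L^1$ norms, and $\kappa f=\sum_{l\le L+3}\kappa(\widetilde W_l*W_l*f)$. So
$\kappa$ factors through an $L^1$ space with constant $c\sqrt L$. By
\eqref{flip}, so does the identity of $H^1_n$. By Grothendieck's theorem,
$\Gamma$ has $1$-summing norm at most $cC\sqrt L$. Applied to the vectors
$P_kf$, this gives
\begin{equation}\label{gt}
\sum_k|x_k(f)|\le cC^2\sqrt L\,\|f\|_1.
\end{equation}

For $1\le l\le L$, let $U_l(k)$ and $V_l(k)$ be the quadratic means of
$|x_k(e_m)|$ and $|\hat y_k(m)|$ over $2^l<m\le2^{l+1}$. Then
$|\tau_l(P_k)|\le c\,U_l(k)V_l(k)$. Averaging \eqref{gt} over
$f=2^{-l/2}\sum\pm e_m$ gives $\sum_kU_l(k)\le cC^2\sqrt L$. The
Hardy--Littlewood inequality \cite[Theorem 5.11]{D},
$$\int_0^1(1-r)^{-1/2}\Big(\sum_m|\hat y(m)|^2r^{2m}\Big)^{1/2}dr\le c\|y\|_1
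\qquad(y\in H^1),$$
gives $\sum_lV_l(k)\le c$. By Cauchy--Schwarz,
$$\sum_{l,l'}\sum_k\min\big(|\tau_l(P_k)|,|\tau_{l'}(P_k)|\big)
\le c\sum_k\Big(\sum_lU_l(k)\Big)\Big(\sum_lV_l(k)\Big)\le cC^2L^{3/2}.$$

Put $G=\lfloor L^{1/10}\rfloor$, $r=\min(d,G)$ and $N=2r$. Draw $N$ levels
independently and uniformly in $[1,L]$. With probability
$1-O(N^2G/L)$, they are at distance at least $G$ from one another and from
$0$. By Markov's inequality, some such choice $l_1<\dots<l_N$ satisfies
$$\sum_{i\ne j}\sum_k\min\big(|\tau_{l_i}(P_k)|,|\tau_{l_j}(P_k)|\big)
\le\eps:=cN^2C^2L^{-1/2}.$$
Put each $k$ in one set $K_j$ for which $|\tau_{l_j}(P_k)|$ is maximal. The
family is then $(N,G,\eps)$-separated.

Following \cite{HP,R}, we attach to a matrix $x\in S^1_r$ the analytic martingale
$$F=\big(x_{ij}\,e_1(t_{2i})\,e_1(t_{2j-1})\big)_{i,j\le r}.$$
It satisfies $\|F\|_1=\|x\|_{S^1}$ and
$\sum\|\hat F(\nu)\|\le r^2\|x\|_{S^1}$. Keeping its odd differences
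amounts to keeping the entries with $j>i$. By Lemma 2, the triangular
projection on $S^1_r$ has norm at most
$$C+c\,\big(r^4C^2L^{-1/2}+r^2C2^{-G}\big)\le2C$$
for large $L$. This norm is at least $c\ln r$ \cite{KP}. Together with
$C\ge1$, this is the required bound. \fin

\theo{Corollary}{The constant $\lambda(S^1_d)$ is of order $\ln(1+d)$. There
is no completely unconditional decomposition of the identity of $H^1$ into
small operators. Moreover, let $Y$ be a Banach function space with an
operator space structure for which the multiplications by functions of
modulus at most $1$ are uniformly completely bounded. Then $H^1$ is not
completely isomorphic to a completely complemented subspace of $Y$.}

The last martingale gives $\alpha(S^1_d)\ge c\ln(1+d)$, and Theorem 2 gives
$\lambda(S^1_d)\le c\ln(1+d)$. So the first two assertions follow from
Theorem 1. For the third, suppose that $A:H^1\to Y$ and $B:Y\to H^1$ are
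completely bounded and $BA=Id$. Fix $n$ and put $w=\sum_{m\le n}|Ae_m|$.
Approximate the functions $Ae_m/w$ uniformly by simple functions on a common
finite partition $(\Omega_k)$. This gives a map
$A'f=\sum_kx_k(f)\,w1_{\Omega_k}$ on $H^1_n$, as close to $A$ as we wish in
nuclear norm. The operators $f\mapsto x_k(f)B(w1_{\Omega_k})$ have
$\unc_{S^1}$ bounded independently of $n$. Adding rank one terms with sum
$B(A-A')$, we would get $\lambda(S^1)<\infty$, a contradiction.

\medskip

Theorem 2 concerns bases. For the possibly redundant families in the
definition of $\lambda(S^1)$, our results show that the infimum tends to
infinity with $n$ and is $O(\ln\ln n)$. We have not determined its order.

\end{document}
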